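# Cyclic orderings of matroids without coprimality, and a counterexample to the Kajitani–Ueno–Miyano conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Heuvel and Thomassé proved that a uniformly dense matroid of rank $r$ on $n$ elements has a cyclic ordering in which any $r$ consecutive elements form a base, provided that $g=\gcd(r,n)$ equals $1$. We extend this to every $g$: there is a cyclic ordering in which any $r-1$ consecutive elements are independent and at most $g-1$ intervals of length $r$ fail to be bases. The bound $g-1$ is best possible for every $g$. In particular, the 1988 conjecture of Kajitani, Ueno and Miyano is false, even for a simple outerplanar graph with 42 edges. In contrast, we prove the conjecture whenever $r$ divides $n$ and $n$ is sufficiently large in terms of $r$.

## 1. Introduction

Throughout, $M$ is a loopless matroid on a set $E$ of $n\ge1$ elements. It has rank function $\operatorname{rk}$ and rank $r$, and we write $g=\gcd(r,n)$. It is *uniformly dense* if $r|A|\le n\operatorname{rk}(A)$ for all $A\subseteq E$.

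A *$w$-window* of a cyclic ordering of $E$ is one of its $n$ intervals of $w$ consecutive elements, and a *window* is an $r$-window. The matroid is *cyclically orderable* if it has a cyclic ordering in which every window is a base. Double counting shows that cyclically orderable matroids are uniformly dense.

**Conjecture** (Kajitani, Ueno and Miyano [7]). *Every uniformly dense matroid is cyclically orderable.*

### Previous results

The strongest general result is due to van den Heuvel and Thomassé. An *arc* of $\mathbb Z_D$ is a set of cyclically consecutive points.

**Theorem A** ([6, Theorem 2.1]). *Let $D$ be a positive integer, and let $\omega:E\to\mathbb Z_{\ge0}$ satisfy $\omega(A)\le D\operatorname{rk}(A)$ for all $A\subseteq E$. Then each $e\in E$ can be given an arc of $\omega(e)$ points of $\mathbb Z_D$ so that the elements whose arcs contain any given point are independent.*

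**Theorem B** ([6, Theorem 1.4]). *A uniformly dense matroid with $g=1$ is cyclically orderable.*

For general $g$, Theorem A gives a cyclic arrangement of groups of $g$ elements in which any $r/g$ consecutive groups form a base. Bérczi, Jánosik and Mátravölgyi [1] record this, and observe that such an arrangement cannot always be refined to the desired ordering.

The conjecture has been proved for sparse paving matroids by Bonin [3], for all paving matroids by McGuinness [10], and for split matroids that are disjoint unions of bases in [1]. The case $n=2r$ is a weak form of a conjecture of Gabow [5]. That case is known for several further classes, including regular matroids [2] and matroids of rank at most five [8, 9]. To our knowledge, the general conjecture has remained open, even for graphs.

### New results

Our main result is the optimal extension of Theorem B to all values of $g$.

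**Theorem 1.**

**(a)** *Every uniformly dense matroid has a cyclic ordering in which every $(r-1)$-window is independent and all but at most $g-1$ windows are bases.*

**(b)** *Let $r,k,b$ be integers with $0<b<r/3$ and $k\ge r-1-b$, and let $n=kr+b$. There is a uniformly dense series-parallel graphic matroid of rank $r$ on $n$ elements in which every cyclic ordering has at least $g-1$ windows that are not bases.*

Taking $r=4g$ and $b=g$ shows that (a) is sharp for every $g$. Hence **the conjecture fails for every value $g\ge2$**. The smallest example given by (b) has $r=8$ and $n=42$. Its dual is also a counterexample: it is the cycle matroid of a heptagon with a hexagon glued onto each side.

When $b=0$ the behaviour is different, and we obtain exact cyclic orderings for arbitrary matroids.

**Theorem 2.** *For each $r\ge2$ there is $k_0(r)=r^{O(r^3)}$ such that every uniformly dense matroid of rank $r$ on $kr$ elements, with $k\ge k_0(r)$ an integer, is cyclically orderable.*

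**Corollary 3.** *If $r$ is prime, the conjecture has at most finitely many counterexamples of rank $r$. If $r$ is composite and $r\notin\{4,6,9\}$, it has infinitely many.*

*Proof.* If $r$ is prime, then $g=1$ or $r\mid n$, so Theorems B and 2 cover all large $n$. In the second case, the least prime factor $b$ of $r$ satisfies $b\le r/4$. Theorem 1(b) then applies for all large $k$, with $g=b\ge2$. ∎

We derive Theorem 1(a) from the following strengthening of Theorem A, in which the arcs are laid end to end.

**Theorem 4.** *Let $x:E\to\mathbb R_{>0}$ satisfy $x(A)\le\operatorname{rk}(A)$ for all $A\subseteq E$. There is an enumeration $f_0,\dots,f_{n-1}$ of $E$ with the following property. Put $s_j=\sum_{i<j}x(f_i)$, and give $f_j$ the image of $[s_j,s_{j+1})$ in $\mathbb R/\mathbb Z$ as its arc. Then the elements whose arcs contain any given point are independent.*

This layout is the one familiar from McNaughton's wrap-around scheduling rule and Madow's systematic sampling.

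Van den Heuvel and Thomassé also showed that all $w$-windows can be made independent if $w|A|\le n\operatorname{rk}(A)$ for all $A$ and $\gcd(w,n)=1$ [6, Corollary 3.2]. Theorem 4 shows that coprimality is needed only in the case of equality.

**Corollary 5.** *Let $w$ be a positive integer with $w|A|<n\operatorname{rk}(A)$ for all nonempty $A\subseteq E$. Then $M$ has a cyclic ordering in which every $w$-window is independent.*

Besides Theorem A and elementary matroid theory, we use two exchange properties (Brualdi [4]). Let $B,B'$ be bases.

* *Symmetric exchange.* For each $a\in B\setminus B'$ there is $a'\in B'\setminus B$ such that $B-a+a'$ and $B'-a'+a$ are bases.
* *Bijective exchange.* If $B\cap B'=\varnothing$, there is a bijection $\pi:B'\to B$ such that $B-\pi(a)+a$ is a base for all $a\in B'$.

## 2. Laying the arcs end to end

**Proof of Theorem 4.** Suppose first that $x$ is rational and that $x(A)\notin\mathbb Z$ for all nonempty $A\subseteq E$. Then $0<x(e)<1$ for all $e$.

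Let $m=\lceil x(E)\rceil\le r$. Add a new element $z$ of weight $x(z)=m-x(E)\in(0,1)$. Let $M'$ be obtained by adding $z$ to $M$ as a coloop and truncating to rank $m$. For all $A\subseteq E+z$,
$$
\operatorname{rk}_{M'}(A)=\min\{m,\ \operatorname{rk}(A\setminus\{z\})+|A\cap\{z\}|\}\ \ge\ x(A).
$$
Apply Theorem A to $M'$, with $D$ a common denominator of the weights and $\omega=Dx$. Let $\phi(e)$ be the first point of the arc of $e$.

Each point lies in at most $m$ arcs, and the arcs have total size $Dm$. So each point lies in exactly $m$ arcs. Consequently, for each $t\in\mathbb Z_D$, the number of arcs starting at $t$ equals the number ending at $t-1$. There is therefore a permutation $\sigma$ of $E+z$ with
$$
\phi(\sigma(e))\equiv\phi(e)+Dx(e)\pmod D\qquad\text{for all }e.
$$
The sum of $x$ over any cycle of $\sigma$ is an integer, so every cycle contains $z$. Thus $\sigma$ is a single cycle $(z,f_0,\dots,f_{n-1})$. Delete $z$, rotate so that $\phi(f_0)=0$, and rescale by $1/D$. This gives the required layout.

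For general $x$, choose positive rational vectors $x^{(\nu)}\le x$ that converge to $x$ and have no integral nonempty subset sum. This is possible because only finitely many hyperplanes have to be avoided. Passing to a subsequence, we may assume that one enumeration works for all $x^{(\nu)}$.

Use this enumeration for $x$, and suppose that the arcs of the elements of a set $C$ all contain a point $t$. For small $\delta>0$, the point $t+\delta$ has a lift in the open interval $(s_j,s_{j+1})$ for every $f_j\in C$. For large $\nu$ it therefore lies in all the corresponding arcs for $x^{(\nu)}$. Hence $C$ is independent. ∎

Now let $\alpha>0$ be irrational, with $\alpha|A|\le\operatorname{rk}(A)$ for all $A$. Apply Theorem 4 with $x\equiv\alpha$. The starting points $j\alpha \bmod 1$ are distinct, so their order around the circle defines a cyclic ordering of $E$. Since all arcs have the same length, we have:

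$(*)$ If the starting point of the arc of $e$ lies in exactly $m$ arcs, then these are the arcs of $e$ and its $m-1$ predecessors in the cyclic ordering. In particular, the $m$-window ending at $e$ is independent.

Together, the arcs wrap the interval $[0,n\alpha)$ around the circle.

**Proof of Corollary 5.** Choose an irrational $\alpha$ with $w/n<\alpha<\min_{A\ne\varnothing}\operatorname{rk}(A)/|A|$. Every point lies in at least $w$ arcs, so $(*)$ gives the result. ∎

**Proof of Theorem 1(a).** Take $\alpha=r/n-\varepsilon$, where $0<\varepsilon<1/n^2$ is irrational. Then $n\alpha=r-n\varepsilon$. The points of $Z=[1-n\varepsilon,1)$ lie in $r-1$ arcs, and all other points lie in $r$ arcs. By $(*)$, all $(r-1)$-windows are independent. Moreover, the number of windows that are not bases is at most the number of starting points in $Z$.

The starting points are $jr/n-j\varepsilon \bmod 1$, for $0\le j<n$. For $j=0$ this point is outside $Z$. If $n\nmid jr$, it lies in $(0,1-1/n]$, which is also outside $Z$. Exactly $g-1$ values of $j$ remain. ∎

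## 3. The counterexamples

Let $r,k,b,n$ be as in Theorem 1(b). Then $r\ge4$, $k\ge2$, and $g$ divides each of $n$, $r$ and $b$. Put $h=k+b-r+1\ge0$.

Let $G$ be the multigraph with vertices $u,v,w_1,\dots,w_{r-1}$ and the following edges:

* for each $i$, a single edge $e_i$ joining $u$ and $w_i$;
* for each $i$, a set $P_i$ of $k$ parallel edges joining $w_i$ and $v$;
* $h$ parallel edges joining $u$ and $v$.

This graph is series-parallel. Its cycle matroid has rank $r$ and $(r-1)(k+1)+h=n$ elements.

**Lemma 6.** *The cycle matroid of $G$ is uniformly dense.*

*Proof.* Size and rank are additive over the components of a subgraph, so it suffices to consider the edge set $A$ of a connected subgraph.

If the subgraph misses $u$ or $v$, it is a tree with edge multiplicities at most $k$. Then $|A|\le k\operatorname{rk}(A)\le (n/r)\operatorname{rk}(A)$.

Otherwise, suppose that it misses exactly $d$ of the vertices $w_i$. Then $\operatorname{rk}(A)=r-d$. Since $k+1\ge n/r$, we have
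$$
|A|\le n-d(k+1)\le \frac nr\,(r-d).\qquad∎
$$

The key fact is that, for this graph, all placements of the kind given by Theorem A use a single residue class modulo $g$.

**Lemma 7.** *Let $\phi:E(G)\to\mathbb Z_n$ be any map, and put $I(e)=\{\phi(e),\dots,\phi(e)+r-1\}$. Suppose that $T_t=\{e:t\in I(e)\}$ is a spanning tree for every $t\in\mathbb Z_n$. Then $\phi$ is constant modulo $g$.*

*Proof.* **Step 1: holes.** The $k$ arcs of the edges of $P_i$ are pairwise disjoint, so they leave a set $H_i$ of exactly $b$ points uncovered. Every spanning tree has an edge at $w_i$, so $H_i\subseteq I(e_i)$.

Two different nonempty gaps between the arcs of $P_i$ would be separated, in both directions around the circle, by an arc of $r$ points. The arc $I(e_i)$ could not meet both gaps. Hence $H_i$ is a single arc of $b$ points, which we call a *hole*. The arcs of $P_i$ lie end to end, starting just after it. Therefore
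$$
\phi(f)\equiv \text{the first point of }H_i \pmod g\qquad\text{for all } f\in P_i. \tag{1}
$$

**Step 2: private points.** Let $L$ be the set of edges at $u$. Call the arcs $I(e)$, $e\in L$, the *$L$-arcs*, counted with multiplicity. Put $Q(e_i)=I(e_i)\setminus H_i$, and put $Q(e)=I(e)$ if $e$ joins $u$ and $v$.

For $e\in L$, we have $t\in Q(e)$ exactly when $e$ is the first edge of the unique $u$–$v$ path in $T_t$. So the sets $Q(e)$, $e\in L$, partition $\mathbb Z_n$. It follows that, for every point $t$,
$$
\#\{L\text{-arcs containing }t\}=1+\#\{\text{holes containing }t\}. \tag{2}
$$

No point lies in three $L$-arcs. Indeed, their union would have fewer than $2r$ points, yet it would contain three disjoint sets $Q(e)$, each of size at least $r-b>2r/3$.

Call a point *private* if it lies in exactly one $L$-arc. By (2), a private point lies in no hole. Every other point lies in exactly two $L$-arcs and exactly one hole.

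We claim that every $L$-arc $I(e)$ contains a private point. Any other $L$-arc meeting $I(e)$ contains its first or its last point, because the two arcs have the same length. So at most two other $L$-arcs meet $I(e)$. Since $H_i\subseteq I(e_i)$ for all $i$, at most three holes meet $I(e)$. They cover at most $3b<r$ points, which proves the claim. In particular, the $L$-arcs have distinct starting points.

**Step 3: overlaps.** Let $e,e'\in L$ be consecutive in the cyclic order of these starting points, and let $d>0$ be the forward distance from $\phi(e)$ to $\phi(e')$. The $L$-arcs cover $\mathbb Z_n$, so $d\le r$. Define the *overlap* of $e$ and $e'$ to be
$$
J=\{\phi(e)+d,\dots,\phi(e)+r-1\}\subseteq I(e)\cap I(e').
$$
It has $r-d$ points and may be empty. Every non-private point lies in some overlap, because the two $L$-arcs containing it have consecutive starting points.

Suppose that $J\neq\varnothing$. The point just before $J$ lies in $I(e)$, and it is private. Otherwise, a second $L$-arc containing it would start before $I(e)$ and cover all of $I(e)\setminus J$, leaving $I(e)$ without a private point. Symmetrically, the point just after $J$ is a private point of $I(e')$.

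A hole is an arc with no private point. Thus every hole that meets $J$ is contained in $J$. Each point of $J$ lies in exactly one hole, so $J$ is partitioned into holes.

It follows that $b$ divides $r-d$, and this also holds when $J$ is empty. Hence $g\mid d$, so $\phi$ is constant modulo $g$ on $L$.

Finally, each hole belongs to the partition of some overlap. Its first point is therefore $\phi(e')$ plus a multiple of $b$, for some $e'\in L$. By (1), $\phi$ is constant modulo $g$ on all of $E(G)$. ∎

**Proof of Theorem 1(b).** We may assume that $g\ge2$. Take a cyclic ordering, given by a bijection $p:E(G)\to\mathbb Z_n$. Let $W_t$ be the window occupying positions $t-r+1,\dots,t$.

Suppose that at most $g-2$ windows are not bases. Then there is a union $S$ of two distinct residue classes modulo $g$ such that $W_t$ is a base for all $t\in S$.

For an integer $y$, let $y^+$ be the least member of $S$ that is at least $y$, and let $y^-$ be the greatest member of $S$ that is at most $y$. Both operations commute with adding multiples of $g$, so they are also defined on $\mathbb Z_n$. For integers $y$ and $t$, we have $y^+\le t$ if and only if $y\le t^-$. Since $g\mid r$, this gives
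$$
t-r<y^+\le t\iff t^--r<y\le t^-.
$$
Put $\phi(e)=p(e)^+$. In the notation of Lemma 7, we obtain $T_t=W_{t^-}$, which is a spanning tree for every $t$. But $\phi(e)=p(e)$ whenever $p(e)\in S$, so $\phi$ takes two different values modulo $g$. This contradicts Lemma 7. Together with Lemma 6, this proves the theorem. ∎

**Simple graphs.** The dual $M^*$ of a uniformly dense matroid $M$ is uniformly dense, since
$$
\operatorname{rk}^*(A)=|A|-r+\operatorname{rk}(E\setminus A)\ge\frac{n-r}{n}|A|.
$$
In any cyclic ordering, the windows for $M^*$ are the complements of the windows for $M$. So the same number of them fail to be bases. Also, $\gcd(n-r,n)=g$.

A planar dual of $G$ is obtained from a cycle of length $r-1+h$ by choosing $r-1$ of its edges and joining the ends of each by a new path of length $k$. Thus Theorem 1(a) is sharp for every $g$ even among simple outerplanar graphs. For $(r,k,b)=(8,5,2)$, this dual is the heptagon with a hexagon on each side, which has 35 vertices and 42 edges.

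## 4. Unions of many bases

We now prove Theorem 2. The plan follows a scheme familiar from the study of tight Hamilton cycles in hypergraphs: cover almost everything by complete $r$-partite pieces, connect the pieces, and absorb the remainder.

Fix $r\ge2$, and put
$$
t=5r^2,\qquad N=rt,\qquad \varepsilon=\frac1{4r^2N^r},\qquad K=N^2\varepsilon^{-r^2},\qquad k_0=(t+1)K.
$$
Then $k_0=r^{O(r^3)}$.

A *block* is a tuple $(X_1,\dots,X_r)$ of disjoint $t$-element subsets of $E$, called its *classes*, such that:

* **(B1)** every transversal $\{x_1,\dots,x_r\}$, with $x_j\in X_j$ for all $j$, is a base;
* **(B2)** every flat that contains $r$ elements of a class contains the whole class.

**Lemma 8.** *Among any $K$ pairwise disjoint bases, there are $N$ whose union can be partitioned into $r$ blocks.*

*Proof.* Order each base arbitrarily, as $B=(B(1),\dots,B(r))$. We maintain a family $\mathcal G$ of these bases and flats $F_1,\dots,F_r$ such that $B(j)\in F_j$ for all $B\in\mathcal G$ and all $j$. Initially, $\mathcal G$ consists of all $K$ bases and every $F_j$ is $E$.

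Suppose that, for some $j$, a flat $F\not\supseteq F_j$ contains $B(j)$ for more than $\varepsilon|\mathcal G|$ members $B$ of $\mathcal G$. Then keep only those members, and replace $F_j$ by $F_j\cap F$. Each such step lowers $\sum_j\operatorname{rk}(F_j)$, so the process stops after at most $r^2$ steps. At that point $|\mathcal G|\ge N^2$, and a uniformly random $B\in\mathcal G$ satisfies
$$
\Pr[B(j)\in F]\le\varepsilon\qquad\text{for every }j\text{ and every flat }F\not\supseteq F_j. \tag{3}
$$

Choose $B_1,\dots,B_N\in\mathcal G$ independently and uniformly. The probability that two of them coincide is less than $1/2$. Fix distinct indices $i_1,\dots,i_r$. We make two estimates.

First, $B_{i_1}(1),\dots,B_{i_r}(r)$ form a base with probability at least $1-r\varepsilon$. To see this, start with a fixed $B_0\in\mathcal G$, and replace $B_0(j)$ by $B_{i_j}(j)$ for $j=1,\dots,r$ in turn. Suppose that the tuple is a base before step $j$. Its entries other than the $j$th span a hyperplane that misses $B_0(j)\in F_j$ and does not depend on $B_{i_j}$. By (3), step $j$ fails to give a base with conditional probability at most $\varepsilon$.

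Second, for each $j$, the elements $B_{i_1}(j),\dots,B_{i_r}(j)$ span $F_j$ with probability at least $1-r\varepsilon$. Indeed, reveal them one at a time. As long as the revealed elements do not span $F_j$, the next one fails to increase the rank with conditional probability at most $\varepsilon$, by (3).

Over all choices of indices, these failure probabilities sum to at most $N^r(r+1)r\varepsilon\le1/2$. Hence there are distinct bases $B_1,\dots,B_N$ for which no failure occurs.

Partition $\{1,\dots,N\}$ into sets $Y_a$, $a\in\mathbb Z_r$, of size $t$. For each $a$, the sets
$$
X^a_j=\{B_i(j):i\in Y_{a+j}\},\qquad j=1,\dots,r,
$$
form a block: the first property above gives (B1), and the second gives (B2). These $r$ blocks partition $B_1\cup\dots\cup B_N$. ∎

**Proof of Theorem 2.** The set $E$ is a disjoint union of $k$ bases. This is Edmonds' covering theorem, or Theorem A with $\omega\equiv1$ and $D=k$.

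Apply Lemma 8 repeatedly. This partitions $E$ into $\ell$ blocks and bases $A_1,\dots,A_m$, where $m<K$. Since $\ell t+m=k\ge(t+1)K$, we have $\ell\ge K>m$. Fix a transversal $R_i$ of the $i$th block, for each $i$.

We first construct a cyclic word of length $n$ in which every window is a base. In this word, each element of each $R_i$ occurs $t$ times, and each element of each $A_i$ occurs once. We then replace the repeated letters by distinct elements. Write $\chi(B)$ for the incidence vector of $B$.

**Step 1: a tree of bases.** We construct a tree whose nodes carry bases, with adjacent bases differing by a single exchange. Each node $B$ also receives a multiplicity $\mu(B)$. The nodes $R_1,\dots,R_\ell$ are called *main*, and all other nodes are *auxiliary*.

For each $i<\ell$, put $C_0=R_i$. For $j=1,\dots,r$, symmetric exchange gives $a\in C_{j-1}\setminus R_{i+1}$ and $a'\in R_{i+1}\setminus C_{j-1}$ such that
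$$
C_j=C_{j-1}-a+a'\qquad\text{and}\qquad D_j=R_{i+1}-a'+a
$$
are bases. Then $C_r=R_{i+1}$, and induction on $j$ gives
$$
\chi(C_j)+\chi(D_1)+\dots+\chi(D_j)=\chi(R_i)+j\,\chi(R_{i+1}). \tag{4}
$$
Join $R_i$ to $R_{i+1}$ by a path with new internal nodes $C_1,\dots,C_{r-1}$, each of multiplicity $2$. For $1\le j<r$, attach a new leaf $D_j$ of multiplicity $2(r-j)$ to $R_{i+1}$. Summing (4) over $1\le j<r$ and doubling shows that these new nodes contribute
$$
2(r-1)\chi(R_i)+r(r-1)\chi(R_{i+1})
$$
to the sum $\sum_B\mu(B)\chi(B)$ over all nodes.

For each $i\le m$, take a bijective exchange $\pi:A_i\to R_i$. Attach to $R_i$ the $r$ new leaves $R_i-\pi(a)+a$, for $a\in A_i$, each of multiplicity $1$. They contribute $\chi(A_i)+(r-1)\chi(R_i)$.

In total, the auxiliary nodes contribute $\sum_{i\le m}\chi(A_i)+\sum_{i\le\ell}d_i\chi(R_i)$, where
$$
0\le d_i\le 2(r-1)+r(r-1)+(r-1)=r^2+2r-3.
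$$
Set $\mu(R_i)=t-d_i$. Then
$$
\sum_B\mu(B)\chi(B)=\sum_{i\le m}\chi(A_i)+t\sum_{i\le\ell}\chi(R_i). \tag{5}
$$
The degree of $R_i$ is at most $2+(r-1)+r=2r+1\le t-d_i$. Thus every node has multiplicity at least its degree.

**Step 2: a cyclic word.** Order the base at one node as an $r$-tuple. Propagate this ordering along the tree, putting each entering element in the place of the leaving one. The tuples at adjacent nodes then differ in exactly one coordinate.

A closed walk around the tree, traversing each edge twice, visits each node $B$ exactly $\deg(B)$ times. Insert immediate repetitions so that $B$ occurs $\mu(B)$ times, in $\deg(B)$ runs. Concatenate the corresponding tuples to form a cyclic word. By (5), it has the required letter counts.

Each window of this word consists of a suffix of one tuple and the complementary prefix of the next. The two tuples differ in at most one coordinate, so the window has the same letters as one of them. Hence every window is a base.

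Call a window of this word *pure* if its letters form one of the sets $R_i$. Call a position *critical* if it lies in a window that is not pure. These designations remain fixed from now on.

Let $x\in R_i$. A critical occurrence of $x$ lies either in the tuple of an auxiliary node, or in the first or last tuple of a run of $R_i$. So the number of critical occurrences of $x$ is at most
$$
d_i+2(2r+1)\le r^2+6r-1. \tag{6}
$$

**Step 3: removing repetitions.** For $x\in R_i$, let $X(x)$ be the class of the $i$th block that contains $x$. We assign the $t$ elements of $X(x)$ bijectively to the $t$ positions originally occupied by $x$. The letters from $A_1,\dots,A_m$ stay where they are.

First process, one at a time, the critical positions that carry letters of $R_1\cup\dots\cup R_\ell$. We keep every window a base throughout. Suppose that the next position carries $x$. In each of the $r$ windows through this position, the other $r-1$ current letters span a hyperplane that misses $x$. By (B2), each of these hyperplanes contains at most $r-1$ elements of $X(x)$. By (6), at most $r^2+6r-2$ elements of $X(x)$ have been assigned to previously processed positions. Since
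$$
r(r-1)+r^2+6r-2<5r^2=t\qquad\text{for }r\ge2,
$$
some unassigned element of $X(x)$ lies outside all $r$ hyperplanes. Assign it to this position. Every window remains a base.

Finally, for each $x$, assign the remaining elements of $X(x)$ bijectively to the noncritical positions originally occupied by $x$. This does not alter any non-pure window, because all positions of such a window are critical. Each pure window is now a transversal of a block, and so is a base by (B1).

Every element of $E$ now occurs exactly once, and every window is a base. ∎

## 5. What remains open

Our counterexamples have $r\nmid n$, and Theorem 2 requires $n/r$ to be large. We therefore do not settle the case of a small number of disjoint bases, which includes Gabow's conjecture. Corollary 3 also leaves open whether there are infinitely many counterexamples of rank $4$, $6$ or $9$.
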